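\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[A saturation theorem for Hardy field sequences]{A saturation theorem for Hardy field sequences and its almost everywhere form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{saturation theorem, Hardy fields, pro-nilfactors, regionally proximal relation}

\begin{abstract}
Ye and Yu showed that the generic polynomial orbit closure in a minimal system contains whole fibres over a pro-nilfactor of finite step. We prove this for every family of Hardy field functions of polynomial growth that diverge and have divergent differences.

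We also determine when ``generic'' can be replaced by ``almost every''. This is possible in all minimal models of an ergodic system if and only if each difference sequence has closure of positive measure in the Kronecker factor. In particular, the measure-theoretic version expected by Ye and Yu holds for totally ergodic measures and fails in general.

The positive results come from a principle that transfers characteristic factors from ergodic theory to topological dynamics. As an application, a minimal system with trivial regionally proximal relation along polynomials is a pro-nilsystem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The motivation}
Let $(X,T)$ be a minimal system and let $\pi_k:X\to X_k$ be the map onto its maximal $k$-step pro-nilfactor. Multiple ergodic averages are governed by pro-nilsystems \cite{HK,Zie}, and Glasner \cite{G94} began the study of the topological counterpart of this fact. A factor $\pi:X\to Y$ is a \emph{topological characteristic factor} (TCF) for sequences $a_1,\dots,a_d$ if, for a residual set of $x$, the closure of the points $(T^{a_1(n)}x,\dots,T^{a_d(n)}x)$ is a union of fibres of $\pi\times\dots\times\pi$.

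Glasner, Huang, Shao, Weiss and Ye \cite{GHSWY} settled the linear case. Qiu \cite{Qiu} and Huang, Shao and Ye \cite{HSY23} treated polynomials, using the $\infty$-step pro-nilfactor. Ye and Yu \cite{YY} reduced the step to a finite one.

\medskip
\noindent\textbf{Theorem YY.} {\it Given distinct non-constant integral polynomials $p_1,\dots,p_d$ vanishing at $0$, there is $k\in\N$ such that in every minimal system a residual set of points $x$ satisfies
$$(\pi_k^{-1}\pi_k x)^d\subset\overline{\{(T^{p_1(n)}x,\dots,T^{p_d(n)}x):n\in\Z\}}.$$}

Later work deals with product systems \cite{WY}, other acting groups \cite{Al}, and the size of return-time sets \cite{GKLMRR,Ko}. It remains concerned with polynomial times and with residual sets, and this leaves two problems.

First, the ergodic theory of such orbits extends far beyond polynomials, to functions from a Hardy field \cite{Fr,BMR,Ts}. Does the saturation theorem extend with it? Second, Qiu and Yu \cite{QY} proved that almost every point is saturated along cubes. Ye and Yu \cite[Section 4.3]{YY} expected a similar version of Theorem YY, which they left open even for linear polynomials. We solve both problems.

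\subsection{Main results}
Write $[t]=\lfloor t+1/2\rfloor$ and $\N_0=\N\cup\{0\}$. Let $f_1,\dots,f_d:[1,\infty)\to\R$ be functions of polynomial growth from a Hardy field (see Section \ref{hardy}), and put $f_0=0$. We call the family \emph{admissible} if
$$|f_j(t)-f_i(t)|\to\infty\qquad(0\le i<j\le d).$$
Examples are $(t^{3/2},2t^{3/2},t^2)$, $(t,\sqrt2t^2,t+\log t)$ and $(\log\log t,t\log t,t^{\pi})$. Set $a_i(n)=[f_i(n)]$ for $n\ge1$ and $a_i(0)=0$. Integer parts are included, since $\lfloor f\rfloor=[f-1/2]$. Given $E\subset\N_0$, define
\begin{align*}
L_x&=\overline{\{(T^{a_1(n)}x,\dots,T^{a_d(n)}x):n\in E\}},\\
\Omega_k&=\Big\{x\in X:\ \prod_{i=1}^d\pi_k^{-1}\pi_k(T^{a_i(m)}x)\subset L_x\ \text{ for all }m\in E\Big\}.
\end{align*}

\noindent\textbf{Theorem A.} {\it Let $f_1,\dots,f_d$ be admissible. There are $k\in\N$ and a set $E\subset\N_0$ of density one, depending only on the functions, such that $\Omega_k$ is residual in every minimal system. In particular, if $\pi_k$ is open then $X_k$ is a TCF along $E$.

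Suppose also that every real polynomial $p$ with $p-\sum c_if_i\to0$ for some $c_i\in\R$ vanishes at $0$. Then $0\in E$, so $(\pi_k^{-1}\pi_kx)^d\subset L_x$ for all $x\in\Omega_k$.}

\medskip
Density refers to the averages of Section \ref{hardy}. It is natural density when the $f_i$ are linear combinations of real powers of $t$. One may take for $k$ any positive integer such that the Host--Kra factor $Z_k$ is characteristic for the corresponding ergodic averages. For integral polynomials vanishing at $0$ one may take $E=\N_0$, so Theorem A contains Theorem YY.

Admissibility is necessary. If some $f_j-f_i$ is bounded, then $L_x\ne X^d$ in every infinite weakly mixing minimal system, although $X_k$ is a point.

Our second result says exactly when $\Omega_k$ has full measure. A \emph{model} of an ergodic system is a topological system with an invariant measure that is isomorphic to it.

\medskip
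\noindent\textbf{Theorem B.} {\it Let $f_1,\dots,f_d$, $k$ and $E$ be as in Theorem A. Let $\mathbf Y$ be an ergodic system whose Kronecker factor is the rotation by $\alpha$ on the compact group $K$, and put
$$D_{ij}=\overline{\{(a_j(n)-a_i(n))\alpha:n\in\N_0\}}\subset K\qquad(0\le i<j\le d).$$
\begin{enumerate}
\item If every $D_{ij}$ has positive Haar measure, then $\mu(\Omega_k)=1$ in every minimal model $(X,\mu,T)$ of $\mathbf Y$.
\item Otherwise $\mathbf Y$ has a strictly ergodic model in which $\mu(\Omega_l)=0$ for all $l\in\N$.
\end{enumerate}}

\begin{cor}\label{cor}
\begin{enumerate}
\item We have $\mu(\Omega_k)=1$ for all minimal systems and all invariant measures if and only if no $f_j-f_i$, $0\le i<j\le d$, has the form $cq+O(1)$ with $c\in\R\setminus\{0\}$, $q\in\Z[t]$ and $\deg q\ge2$.
\item For integral polynomials, $\mu(\Omega_k)=1$ whenever $\mu$ is ergodic and only finitely many primes divide the orders of its rational eigenvalues. This includes all totally ergodic measures.
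\end{enumerate}
\end{cor}

Ye and Yu hoped to use the almost everywhere theorem to show that a minimal system is uniquely ergodic when its regionally proximal relation along $C=\{p_1,\dots,p_d\}$ is trivial. This relation, $\RP^{[d]}_C$, consists of the pairs $(x,y)$ such that for every $\ep>0$ there are $x',y'$ within $\ep$ of $x,y$ and $n\in\Z$ with $\rho(T^{p_i(n)}x',T^{p_i(n)}y')<\ep$ for all $i$. They proved that $\RP_C^{[d]}=\Delta$ makes $X$ an almost one-to-one extension of a pro-nilsystem. Although the almost everywhere theorem can fail, more than the desired consequence is true.

\medskip
\noindent\textbf{Theorem C.} {\it Let $C=\{p_1,\dots,p_d\}$ be distinct non-constant integral polynomials vanishing at $0$, and let $k\ge1$ be such that $Z_k$ is characteristic for $C$ in all ergodic systems. If $(X,T)$ is minimal and $\RP^{[d]}_C=\Delta$, then $(X,T)$ is a $(k+1)$-step pro-nilsystem, and hence uniquely ergodic. If the $p_i$ are linearly independent, then $(X,T)$ is equicontinuous.}

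\medskip
The case $C=\{n^2\}$ answers the last question of \cite{YY} in the negative.

The proofs do not use the earlier saturation theorems. We show that sufficiently many iterations of the dual function operation produce continuous functions on $Z_k$, and that minimality reduces the problem to such iterates. Several ingredients have precedents. Continuity of dual functions along cubes is due to Host, Kra and Maass \cite{HKM}. Generating characteristic factors by dual functions goes back to Ziegler \cite{Zie}, and studying the equicontinuous factor through an invariant measure to McMahon \cite{McM}. The ergodic input for Hardy fields is due to Bergelson, Moreira and Richter \cite{BMR}.

\subsection{Organization of the paper}
Section 2 collects the results that we quote. Section 3 proves the transference principle and Theorem A. Section 4 proves Theorem B and Corollary \ref{cor}. Section 5 contains Theorem C and two questions.

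\section{Preliminary}

\subsection{Topological dynamical systems}
A system $(X,T)$ is a homeomorphism of a compact metric space $(X,\rho)$. We write $T$ for all transformations, and $Tg=g\circ T$. An invariant measure of a minimal system has full support. A factor map between minimal systems is semi-open: the image of a non-empty open set has non-empty interior.

A $k$-step pro-nilsystem is an inverse limit of $k$-step nilsystems. Every orbit closure in a finite power of such a system is minimal, distal and uniquely ergodic \cite{HKb}. For minimal $X$ the fibres of $\pi_k$ are the classes of the relation $\RP^{[k]}$, which contains all proximal pairs. Factors of minimal $k$-step pro-nilsystems are again such systems \cite{HKM,SY}.

\begin{thm}[{\cite[Theorem E]{HSY16}}]\label{nilbohr}
Let $X$ be minimal, $\pi_kx=\pi_kx'$, and let $U$ be a neighborhood of $x'$. For every point $z$ of a $k$-step nilsystem and every neighborhood $V$ of $z$, there is $n\in\Z$ with $T^nx\in U$ and $T^nz\in V$.
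\end{thm}

\begin{thm}[\cite{G75}]\label{rim}
If $M\to Z$ is a distal extension of minimal systems, there is a weak$^*$ continuous equivariant map $z\mapsto\omega_z$, where $\omega_z$ is a probability measure on the fibre over $z$.
\end{thm}

\subsection{Ergodic systems}
For an ergodic system $(X,\mu,T)$, the Host--Kra factor $\phi:X\to Z_k$ can be realized as a minimal $k$-step pro-nilsystem, with $\phi$ measurable \cite{HK,HKb}. We regard functions on $Z_k$ as functions on $X$. The factor is \emph{characteristic} for an average of the products $\prod_i T^{a_i(n)}g_i$ if the $L^2$ limit is unchanged when each $g_i$ is replaced by $\E(g_i|Z_k)$. The Haar measure of a group or pro-nilsystem $Z$ is written $\mu_Z$.

\begin{thm}[Weiss \cite{We}]\label{weiss}
If a factor of an ergodic system $\mathbf Y$ has a strictly ergodic model $X'$, then $\mathbf Y$ has a strictly ergodic model admitting a continuous factor map onto $X'$.
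\end{thm}

\subsection{Hardy fields}\label{hardy}
A Hardy field is a field of germs at $+\infty$ of real functions that is closed under differentiation. As in \cite{BMR}, we take it to be shift invariant, and we assume that it contains $\R[t]$. The logarithmico-exponential functions form an example. Every member is eventually monotone and eventually of constant sign.

A member $W$ with $W\to\infty$ and $W=O(t)$ is \emph{compatible} with $f_1,\dots,f_d$ if every linear combination $f$ of the $f_i$, their derivatives and polynomials is either bounded or satisfies $|f|/\log W\to\infty$. For functions of polynomial growth such a $W$ always exists \cite[Section 1.2]{BMR}. For linear combinations of real powers one can take $W(t)=t$. Note that $W$ remains compatible with any finite family in $\operatorname{span}(f_1,\dots,f_d)+\R[t]$. Put
$$\Av_n u(n)=\lim_{N\to\infty}\frac1{W(N)}\sum_{n=1}^N\big(W(n+1)-W(n)\big)u(n).$$
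A set $E$ has \emph{density one} if $\Av_n1_E(n)=1$. By partial summation, $\Av$ agrees with the Ces\`aro limit for bounded sequences whose Ces\`aro averages converge uniformly in the starting point.

\begin{thm}[{\cite[Theorems B and 4.2]{BMR}}]\label{bmr}
Let $h_1,\dots,h_l$ be functions of polynomial growth from a Hardy field, with $W$ compatible. Let $(X,\mu,T)$ be an invertible measure-preserving system.
\begin{enumerate}
\item $\Av_n\prod_iT^{[h_i(n)]}g_i$ exists in $L^2$ for all $g_i\in L^\infty$.
\item If the family is admissible, there is $k$, independent of the system, such that $Z_k$ is characteristic for this average whenever $\mu$ is ergodic.
\item If $\mu$ is ergodic and $|h_1-cq|\to\infty$ for all $c\in\R$ and $q\in\Z[t]$, then $\Av_nT^{[h_1(n)]}g=\int g\,d\mu$.
\item Suppose there is $m\in\Z$ such that $p(m)=0$ for every real polynomial $p$ with $p-\sum c_ih_i\to0$ for some $c_i\in\R$. Then
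$$\Av_n\mu\Big(A\cap\bigcap_iT^{-[h_i(n)]}A\Big)>0\quad\text{whenever }\mu(A)>0.$$
\end{enumerate}
\end{thm}

Part (4) is \cite[Theorem B(iii)]{BMR} for the jointly intersective polynomials $(t-m)^j$, $j\ge1$. For integral polynomials, (1) and (2) are due to Host--Kra and Leibman (see \cite{Lei}), and (4) to Bergelson and Leibman \cite{BL}.

\section{The proof of Theorem A}

\subsection{Preparation}
For open $U\subset X$ let $\widetilde U=\pi_k^{-1}\pi_kU$. This set is $\sigma$-compact. The first lemma links the topological factor $X_k$ with the measurable factor $Z_k$.

\begin{lem}\label{link}
Let $X$ be minimal.
\begin{enumerate}
\item Let $Z$ be a $k$-step pro-nilsystem and let $N\subset X\times Z$ be closed and invariant. If $(x,z)\in N$ and $\pi_kx=\pi_kx'$, then $(x',z)\in N$.
\item Let $\mu$ be ergodic, and let $U\subset X$ and $G\subset Z_k$ be open. If $\mu(\widetilde U\cap\phi^{-1}G)>0$, then $\mu(U\cap\phi^{-1}G)>0$.
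\end{enumerate}
\end{lem}

\begin{proof}
(1) Every neighborhood of $z$ contains one pulled back from a nilsystem. By Theorem \ref{nilbohr}, $(x',z)$ is therefore in the orbit closure of $(x,z)$.

(2) Let $N$ be the support of $(\mathrm{id}\times\phi)_*\mu$. It meets $\widetilde U\times G$. By (1) it meets the open set $U\times G$, which thus has positive measure.
\end{proof}

\begin{lem}\label{cont}
Let $Z$ be a minimal pro-nilsystem, $\lambda$ a finite measure on $Z^{d+1}$ invariant under $T\times\dots\times T$, and $\Phi\in C(Z^{d+1})$. For each coordinate $i$ there is $D\in C(Z)$ such that
$$\int g(z_i)\Phi\,d\lambda=\int gD\,d\mu_Z\qquad(g\in C(Z)).$$
\end{lem}

\begin{proof}
Let $\omega$ be an ergodic probability measure on $Z^{d+1}$. Its support $M$ is minimal, distal and uniquely ergodic. Apply Theorem \ref{rim} to the $i$-th projection $M\to Z$. The measure $\int\omega_z\,d\mu_Z(z)$ is invariant, so it equals $\omega$. Thus $D_\omega(z)=\int\Phi\,d\omega_z$ has the required property for $\omega$, and $|D_\omega|\le\|\Phi\|_\infty$.

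Letting $g\,d\mu_Z$ run through an approximate identity at $z$ shows that $\omega\mapsto D_\omega(z)$ is Borel. Integrate $D_\omega$ over the ergodic decomposition of $\lambda$. The result is continuous by dominated convergence.
\end{proof}

Minimality enters once more, through an elementary lemma.

\begin{lem}\label{cover}
Let $X$ be minimal. Let $\B$ be a $T$-invariant family of open sets that contains $X$ and is closed under finite intersections. For each non-empty open $V$ there is a non-empty $B\in\B$ such that every member of $\B$ that meets $B$ also meets $V$.
\end{lem}

\begin{proof}
Otherwise every non-empty member of $\B$ contains a non-empty member disjoint from $V$. By invariance the same holds for each translate of $V$. Finitely many translates cover $X$. Treating them in turn gives a non-empty set disjoint from $X$, which is absurd.
\end{proof}

\subsection{A transference principle}\label{transfer}
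In this subsection $a_0=0$, and $a_1,\dots,a_d:\N_0\to\Z$ are arbitrary sequences. The symbol $\Av_n$ denotes the limit of the averages with respect to any fixed sequence of finitely supported probability measures on $\N_0$. Let $X$ be minimal and $\mu$ ergodic, and write $Z=Z_k$. Assume that the limits
\begin{equation}\label{lambda}
\int\prod_{j=0}^dg_j(x_j)\,d\lambda=\Av_n\int\prod_{j=0}^dT^{a_j(n)}g_j\,d\mu
\end{equation}
exist for all bounded Borel $g_j$. They define a self-joining $\lambda$ of $\mu$. The \emph{dual functions} and the \emph{pair operators} are the weak $L^2$ limits
$$\D_i\big((g_j)_{j\ne i}\big)=\Av_n\prod_{j\ne i}T^{a_j(n)-a_i(n)}g_j,\qquad P_{ij}g=\Av_nT^{a_j(n)-a_i(n)}g\quad(i\ne j).$$
The $P_{ij}$ are commuting Markov operators. Call a Markov operator $P$ \emph{smoothing} if $\|Pg_l\|_\infty\to0$ whenever $0\le g_l\le1$ and $\int g_l\,d\mu\to0$. We use three hypotheses.
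\begin{itemize}
\item[(H1)] The value of \eqref{lambda} is unchanged when all $g_j$ are replaced by $\E(g_j|Z)$.
\item[(H2)] $E$ has density one, and $\lambda\big(\prod_{j=0}^dT^{a_j(m)}A\big)>0$ whenever $m\in E$ and $\mu(A)>0$.
\item[(H3)] There is $r\ge1$ such that every product of $r$ pair operators is smoothing.
\end{itemize}

\begin{thm}\label{main}
Under {\rm(H1)--(H3)}, the set $\Omega_k$ is residual. If {\rm(H3)} holds with $r=1$, then also $\mu(\Omega_k)=1$.
\end{thm}

The proof needs three lemmas. The first shows that each application of $\D_i$ gains regularity. For real $g\in L^\infty(\mu)$ and $t\ge0$ put
$$\|g\|_{(t)}=\max\big\|P_1\cdots P_t|g|\big\|_\infty,$$
the maximum being over all choices of pair operators $P_1,\dots,P_t$. Then
$$\|g\|_1\le\|g\|_{(t)}\le\|g\|_\infty\qquad\text{and}\qquad\|gg'\|_{(t)}\le\|g\|_\infty\|g'\|_{(t)}.$$
Let $\C_t$ be the closure of $C(Z)$ in $L^\infty(\mu)$ for $\|\cdot\|_{(t)}$. By truncation, the approximants of $g\in\C_t$ can be taken bounded by $\|g\|_\infty$. Hence $\C_t$ is a uniformly closed algebra. We have $\C_0=C(Z)$, and $\C_r=L^\infty(Z)$ by (H3).

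\begin{lem}\label{gain}
If $g_j\in\C_{t+1}$ for all $j\ne i$, then $\D_i((g_j))\in\C_t$. For arbitrary bounded $g_j$ we have $\D_i((g_j))\in\C_{r-1}$.
\end{lem}

\begin{proof}
Let $g_j'\in C(Z)$. Then $\D_i((g'_j))$ is $Z$-measurable, being a weak limit of $Z$-measurable functions. It lies in $C(Z)$ by Lemma \ref{cont}, applied to the image of $\lambda$ in $Z^{d+1}$. If $|g_j|,|g_j'|\le1$, telescoping gives
\begin{equation}\label{tele}
|\D_i((g_j))-\D_i((g_j'))|\le\sum_{j\ne i}P_{ij}|g_j-g_j'|.
\end{equation}
So the $\|\cdot\|_{(t)}$ norm of the left side is at most $\sum_j\|g_j-g_j'\|_{(t+1)}$. This proves the first assertion. The second follows because $\D_i((g_j))=\D_i((\E(g_j|Z)))$ by (H1).
\end{proof}

Call Borel sets $(A_0,\dots,A_d)$ \emph{linked} if $\lambda(A_0\times\dots\times A_d)>0$. Define the $i$-th \emph{shadow} of $(A_j)_{j\ne i}$ by
$$S_i\big((A_j)_{j\ne i}\big)=\bigcup_{m\in E}\bigcap_{j\ne i}T^{a_i(m)-a_j(m)}A_j.$$

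\begin{lem}\label{shadow}
The sets $(A_0,\dots,A_d)$ are linked if and only if $\mu\big(A_i\cap S_i((A_j)_{j\ne i})\big)>0$. For bounded $g_j\ge0$,
$$\{\D_i((g_j))>0\}=S_i\big((\{g_j>0\})\big)\pmod\mu.$$
\end{lem}

\begin{proof}
The condition on the shadow says that $A=\bigcap_{j=0}^dT^{-a_j(m)}A_j$ has positive measure for some $m\in E$. In that case $T^{a_j(m)}A\subset A_j$ for all $j$, and the sets are linked by (H2). If there is no such $m$, then \eqref{lambda} shows that they are not linked, since $E$ has density one.

For the second assertion, note that $\int_{A_i}\D_i((g_j))\,d\mu>0$ exactly when $A_i$ and the sets $\{g_j>0\}$ are linked.
\end{proof}

In particular, open sets $U_0,\dots,U_d$ are linked if and only if $U_i$ meets the open set $S_i((U_j)_{j\ne i})$, and any index $i$ may be used to test this.

Let $\B_0$ be the family of all open sets. Let $\B_{t+1}$ consist of the finite intersections of shadows, of any indices, of members of $\B_t$. These families are $T$-invariant and contain $X$, and $\B_{t+1}\subset\B_t$. By Lemmas \ref{gain} and \ref{shadow} and induction, for $1\le t\le r$ each member of $\B_t$ agrees almost everywhere with $\{g>0\}$ for some $g\ge0$ in $\C_{r-t}$. Therefore
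\begin{equation}\label{open}
\text{each $B\in\B_r$ equals $\phi^{-1}G$ modulo $\mu$, for some open $G\subset Z$.}
\end{equation}
The next lemma says that iterated shadows are no scarcer than ordinary ones.

\begin{lem}\label{dense}
Let $t\ge1$ and $B\in\B_1$, and let $V$ be an open set meeting $B$. Then some $B'\in\B_t$ meets $V$ and is contained in $\overline B$.
\end{lem}

\begin{proof}
The case $t=1$ is trivial. Assume the lemma for $t$. Suppose first that $B$ is a single shadow. The indices play symmetric roles, so say $B=S_0(U_1,\dots,U_d)$. Then $(V,U_1,\dots,U_d)$ is linked. We choose $B_1,\dots,B_d\in\B_t$ successively so that
\begin{itemize}
\item[(a)] $(V,B_1,\dots,B_j,U_{j+1},\dots,U_d)$ is linked;
\item[(b)] every member of $\B_1$ that meets $B_j$ also meets $U_j$.
\end{itemize}

At step $j$, the open set
$$V_j=U_j\cap S_j(V,B_1,\dots,B_{j-1},U_{j+1},\dots,U_d)$$
is non-empty. Lemma \ref{cover} gives a non-empty $B^*\in\B_1$ such that every member of $\B_1$ meeting $B^*$ meets $V_j$. By the inductive hypothesis there is a non-empty $B_j\in\B_t$ inside $\overline{B^*}$. A member of $\B_1$ that meets $B_j$ is open, so it meets $B^*$ and hence $V_j$. This gives (b). Applied to $B_j$ itself, it gives (a).

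Put $B'=S_0(B_1,\dots,B_d)\in\B_{t+1}$. It meets $V$ by (a). Let $V'$ be any open set meeting $B'$. Then $S_1(V',B_2,\dots,B_d)\in\B_1$ meets $B_1$, so it meets $U_1$ by (b). That is, $(V',U_1,B_2,\dots,B_d)$ is linked. Repeating this in the other coordinates shows that $(V',U_1,\dots,U_d)$ is linked, so $V'$ meets $B$. Hence $B'\subset\overline B$.

Now let $B=S^1\cap\dots\cap S^l$ be an intersection of shadows. Choose successively $B^s\in\B_{t+1}$ inside $\overline{S^s}$ and meeting $V\cap B\cap B^1\cap\dots\cap B^{s-1}$. The open set $B'=\bigcap_sB^s$ meets $V$. Each $S^s\cap B'$ is open and dense in $B'$, so $B'\subset\overline B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By the definition of $\Omega_k$,
\begin{equation}\label{bad}
X\setminus\Omega_k=\bigcup\big(S_0(\widetilde U_1,\dots,\widetilde U_d)\setminus S_0(U_1,\dots,U_d)\big),
\end{equation}
where $U_1,\dots,U_d$ run over a countable base. In particular, $\Omega_k$ is Borel. Fix $U_1,\dots,U_d$ and let $A$ be the corresponding set in the union.

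\emph{The set $A$ is meagre.} For open $U$ put $U^*=\pi_k^{-1}(\operatorname{int}\pi_kU)\subset\widetilde U$. By semi-openness, $\pi_kU\setminus\operatorname{int}\pi_kU$ is nowhere dense, and so is its preimage $\widetilde U\setminus U^*$.

We claim that if $U^*$ meets a shadow $S$ of open sets, then so does $U$. By Lemma \ref{dense}, $U^*$ meets some $B\in\B_r$ with $B\subset\overline S$. Then $\mu(\widetilde U\cap B)>0$. By \eqref{open} and Lemma \ref{link}(2), $\mu(U\cap B)>0$. So $U$ meets $\overline S$, and hence $S$.

Apply the claim in one coordinate at a time. If $V$ is open and $(V,U_1^*,\dots,U_d^*)$ is linked, it follows that $(V,U_1,\dots,U_d)$ is linked. This means that
$$S_0(U_1^*,\dots,U_d^*)\subset\overline{S_0(U_1,\dots,U_d)}.$$
So $A$ is covered by the boundary of the open set $S_0(U_1,\dots,U_d)$ and the countably many translates of the sets $\widetilde U_i\setminus U_i^*$. All of these are nowhere dense.

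\emph{If $r=1$, the set $A$ is null.} By Lemmas \ref{gain} and \ref{shadow}, every shadow of Borel sets now equals $\phi^{-1}G$ modulo $\mu$, with $G$ open. If $\mu(A)>0$, then $(A,\widetilde U_1,\dots,\widetilde U_d)$ is linked. By Lemma \ref{link}(2) we may replace $\widetilde U_1$ by $U_1$, then $\widetilde U_2$ by $U_2$, and so on, keeping the tuple linked. Thus $A$ meets $S_0(U_1,\dots,U_d)$, contrary to its definition.
\end{proof}

\subsection{Hardy field sequences}
We now verify the hypotheses for an admissible family $f_1,\dots,f_d$ with a compatible weight $W$. The limits \eqref{lambda} exist by Theorem \ref{bmr}(1).

\begin{lem}\label{rec}
There is a set $E$, depending only on the functions, for which {\rm(H2)} holds in every system.
\end{lem}

\begin{proof}
In the span of the $f_i$, consider the subspace of functions that differ from a real polynomial by $o(1)$. Let $u_1,\dots,u_L$ be a basis of a complement. Then
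$$f_i=F_i+e_i,\qquad F_i=p_i+\sum_lc_{il}u_l,\qquad p_i\in\R[t],\qquad e_i\to0,$$
and the distance from any non-trivial combination of the $u_l$ to any polynomial tends to infinity.

Call $i$ \emph{rational} if $F_i\in\Q[t]+\R$. For such $i$, the sequence $F_i(m)$ takes finitely many values modulo $1$, and $e_i$ is eventually of constant sign. So there is $n_1$ such that
\begin{equation}\label{rat}
[F_i(m)+e_i(n)]=a_i(m)\qquad(m,n\ge n_1,\ i\text{ rational}).
\end{equation}
For all other $i$, the sequence $F_i(n)$ is equidistributed modulo $1$ with respect to $\Av$. If $F_i$ is a polynomial, this is Weyl's theorem. If not, apply Theorem \ref{bmr}(3) to $MF_i$ and the rotation on $\Z/M\Z$, for every $M$. Hence
$$E=\big\{m\ge n_1:\ \operatorname{dist}\big(F_i(m),\tfrac12+\Z\big)>|e_i(m)|\text{ for all non-rational }i\big\}$$
has density one.

Fix $m\in E$ and put $h_i=F_i-F_i(m)$. If a combination of the $h_i$ differs from a polynomial by $o(1)$, then it equals that polynomial, which therefore vanishes at $m$. Apply Theorem \ref{bmr}(4) to the $2d$ functions $h_i$ and $Mh_i$, to the product of $X$ with the rotation on $\Z/M\Z$, and to the set $A\times\{0\}$. Only those $n$ contribute for which $M$ divides every $[Mh_i(n)]$. For such $n$,
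$$f_i(n)=[h_i(n)]+F_i(m)+e_i(n)+\ep_i(n),\qquad|\ep_i(n)|\le1/(2M).$$
Take $M$ large. For rational $i$ we have $\ep_i(n)=0$, because $h_i(n)$ has bounded denominator. Using \eqref{rat} for rational $i$, and the definition of $E$ for the others, we get
$$a_i(n)-a_i(m)=[h_i(n)]\qquad(1\le i\le d)$$
for all large contributing $n$. Therefore $\Av_n\mu\big(\bigcap_{j=0}^dT^{a_j(m)-a_j(n)}A\big)>0$, which is (H2).
\end{proof}

The next lemma gives (H3), and also the dichotomy behind Theorem B. We write $D_{ji}=-D_{ij}$.

\begin{lem}\label{smooth}
Let $\mu$ be ergodic, with Kronecker factor $(K,\alpha)$, and let $i\ne j$.
\begin{enumerate}
\item Some power of $P_{ij}$ is smoothing.
\item Either $P_{ij}$ is smoothing or $\mu_K(D_{ij})=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $f=f_j-f_i$ and $b=a_j-a_i$, so that $|b(n)-[f(n)]|\le1$ for $n\ge1$. If $|f-cq|\to\infty$ for all $c\in\R$ and $q\in\Z[t]$, then Theorem \ref{bmr}(3) gives $P_{ij}g\le3\int g\,d\mu$ for $g\ge0$, and we are done. Otherwise
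$$b(n)=cq(n)+O(1),\qquad c\ne0,\qquad q\in\Z[t]\text{ non-constant}.$$

\emph{Step 1: reduction to an odometer.} Consider the suspension flow
$$T_t(x,u)=(T^{\lfloor u+t\rfloor}x,\{u+t\})$$
on $X\times[0,1)$, and let $R=T_c$. The Kronecker factor of the flow is the compact connected group $\widehat K=(K\times\R)/\langle(\alpha,-1)\rangle$, on which the flow acts by the dense one-parameter subgroup $\iota(t)=(0,t)$. Let $H=\overline{\iota(c\Z)}$, and let $H^0$ be its identity component. The group $J=H/H^0$ is a quotient of the profinite completion of $\Z$. Thus $J=\prod_pJ_p$, where $J_p$ is $\Z_p$ or a finite quotient of it.

Let $\nu=q_*\mu_J$, and let $\nu'$ be its $H^0$-invariant lift to $H$. By the spectral theorem and Weyl's theorem, the operator $Q=\Av_nR^{q(n)}$ is the conditional expectation onto $\widehat K$ followed by averaging over translations distributed according to $\nu'$. With $\mu_H$ in place of $\nu'$, the same recipe gives the projection $\Pi$ onto the $R$-invariant functions.

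Fix $s\ge1$ and $0\le g\le1$, and put $g^+(x,u)=\sum_{|l|\le C}g(T^lx)$. If $C$ is large enough, depending only on $s$ and the functions, then
$$g\big(T^{b(n_1)+\dots+b(n_s)}x\big)\le g^+\big(R^{q(n_1)+\dots+q(n_s)}(x,u)\big).$$
Averaging in each variable gives $P_{ij}^sg\le Q^sg^+$. The sequence $\lfloor u+cn\rfloor$, $1\le n\le N$, takes each value $O(1)$ times and stays in $[-|c|N-1,|c|N+1]$. So the ergodic theorem gives $\Pi g^+\le C'\int g\,d\mu$, with $C'$ independent of $g$. If $\nu^{*s}$ has a density $\kappa$, it follows for every $M$ that
$$P_{ij}^sg\le MC'\int g\,d\mu+(2C+1)\int_{\{\kappa>M\}}\kappa\,d\mu_J.$$
Thus \emph{$P_{ij}^s$ is smoothing whenever $\nu^{*s}\ll\mu_J$}.

\emph{Step 2: proof of (1).} The Fourier coefficients of $\nu$ are the sums
$$h^{-1}\sum_{n\bmod h}e^{2\pi\sqrt{-1}\,lq(n)/h},\qquad (l,h)=1.$$
By Hua's estimate \cite[Theorem 7.1]{Va}, they are $O(h^{-\eta})$ for some $\eta>0$. If $s\eta>2$, then $\nu^{*s}$ has summable Fourier coefficients, and hence a density.

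\emph{Step 3: proof of (2).} We have $\nu=\prod_p\nu_p$ with $\nu_p=q_*\mu_{J_p}$. Each $\nu_p$ is absolutely continuous, since $q$ is a local diffeomorphism of $\Z_p$ off a finite set. Also, $q$ maps each coset of an open subgroup into a coset of that subgroup. So $\nu_p\ge\mu_{J_p}|_{q(J_p)}$, and the total variation distance between $\nu_p$ and $\mu_{J_p}$ is at most
$$\delta_p=1-\mu_{J_p}(q(J_p)).$$
If $\sum_p\delta_p<\infty$, then $\nu$ is the limit in total variation of the absolutely continuous measures $\prod_{p\le P}\nu_p\times\prod_{p>P}\mu_{J_p}$. In this case $P_{ij}$ is smoothing by Step 1.

Suppose $\sum_p\delta_p=\infty$. Then $q(J)$ is null, so $D'=\overline{\iota(cq(\Z))}$ is null in $H$. The group $H$ is disconnected, so $H\ne\widehat K$ and $\iota^{-1}(H)$ is discrete. Hence, for any $C$, the set $D'+\iota([-C,C])$ meets each coset of $H$ in finitely many translates of $D'$, and so it is null in $\widehat K$. For large $C$ it contains $D_{ij}\times[0,1)$, whose measure is $\mu_K(D_{ij})$.
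\end{proof}

\subsection{Proof of Theorem A}
Take $k\ge1$ from Theorem \ref{bmr}(2) and $E$ from Lemma \ref{rec}. Under the last hypothesis of Theorem A we add $0$ to $E$; Theorem \ref{bmr}(4) shows that (H2) still holds. For integral polynomials vanishing at $0$, the same result applied to $p_i-p_i(m)$ allows $E=\N_0$.

Let $X$ be minimal and choose any ergodic measure $\mu$. In \eqref{lambda} we may replace $g_1,\dots,g_d$ by their conditional expectations onto $Z_k$. The product of their translates is then $Z_k$-measurable, so we may replace $g_0$ too. This is (H1). The pair operators commute and are $L^\infty$ contractions, so Lemma \ref{smooth}(1) and the pigeonhole principle give (H3). By Theorem \ref{main}, $\Omega_k$ is residual.

If $\pi_k$ is open, then taking preimages under $\pi_k\times\dots\times\pi_k$ commutes with taking closures. So $L_x$ is a union of fibres for every $x\in\Omega_k$. \qed

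\section{The proof of Theorem B}

Part (1) is now immediate. By Lemma \ref{smooth}(2), (H3) holds with $r=1$, and Theorem \ref{main} applies.

For part (2), suppose that $D=D_{ij}$ is null, with $i<j$. Then $K$ is infinite. We first build a suitable model of the rotation $(K,\alpha)$. It is an isomorphic extension of $K$ in the sense studied by Downarowicz and Glasner \cite{DG}.

\subsection{A model of the Kronecker factor}
Fix an invariant metric on $K$. List a countable base of $K$ as $(I_t)_{t\ge1}$, with each set occurring at both an odd and an even index. Start with $F_0=K$ and $L_1=1$. Given a non-empty open set $F_{t-1}$ and an integer $L_t$, form the compact null set
$$D_t=D\cup(-D)\cup\{l\alpha:|l|\le L_t\}.$$
Choose a closed ball $B_t\subset F_{t-1}$ of positive radius, lying inside $I_t$ if $I_t$ meets $F_{t-1}$. Take it so small that
$$\mu_K(B_t+D_t)<2^{-t-1}\qquad\text{and}\qquad B_t\cap(B_t+l\alpha)=\emptyset\quad(0<|l|\le L_t).$$
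Put $F_t=F_{t-1}\setminus(B_t+D_t)$. Choose a continuous $\psi_t:K\to[0,1]$ that is supported in $B_t$ and attains the value $1$, and set $\gamma_t=\sum_{s\le t}(-1)^s\psi_s$.

Let $\eta_t\in(0,1/t)$ be such that $\gamma_t$ changes by less than $1/t$ over distances less than $\eta_t$. Finally, choose $L_{t+1}>L_t$ so that every ball of radius $\eta_t$ contains two points $l\alpha$ and $l'\alpha$ with $l,l'\in[0,L_{t+1}-2t]$ and $l'-l>2t$.

The balls $B_t$ are disjoint. Put $\gamma=\lim_t\gamma_t$ and $F=\bigcap_tF_t$, so that $\mu_K(F)>1/2$. By construction,
\begin{equation}\label{avoid}
(B_t-B_s)\cap D=\emptyset\quad(s\ne t),\qquad(F+D)\cap B_t=\emptyset.
\end{equation}
Moreover, any two visits of an orbit to $\bigcup_{s>t}B_s$ are more than $L_{t+1}$ steps apart.

Let $\xi_z=(\gamma(z+l\alpha))_{l\in\Z}$. Let $X'$ be the closure of $\{(z,\xi_z):z\in K\}$ in $K\times[-1,1]^\Z$, with the product of the rotation and the shift.

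\begin{lem}\label{model}
The system $X'$ is a strictly ergodic model of $(K,\alpha)$, and its measure is carried by the points $(z,\xi_z)$. Any two points over the same $z$ are proximal. Over each $z\in F$ there is a point with $\xi(0)=1$ and a point with $\xi(0)=-1$.
\end{lem}

\begin{proof}
For $(z,\xi)\in X'$, call $l$ a $t$-\emph{defect} if $\xi(l)\ne\gamma_t(z+l\alpha)$. Any two $t$-defects are more than $L_{t+1}$ apart. Indeed, this holds for the points $(z,\xi_z)$, and it is a closed condition because $\gamma_t$ is continuous.

It follows that two points over the same $z$ agree on arbitrarily long intervals, so they are proximal. It also follows that every invariant measure gives the event $\xi(0)\ne\gamma_t(z)$ measure at most $1/L_{t+1}$. Such a measure projects to $\mu_K$ and is carried by the points $(z,\xi_z)$, so it is unique.

For minimality, fix $z\in K$, $R\in\N$ and $(z',\xi')\in X'$. Take $t\ge R$ so large that $\gamma=\gamma_t$ at the points $z+l\alpha$ with $|l|\le R$. Choose $l,l'$ as above for the ball of radius $\eta_t$ about $z-z'$. At least one of the windows $l+[-t,t]$ and $l'+[-t,t]$ contains no $t$-defect of $(z',\xi')$. The corresponding iterate of $(z',\xi')$ is within $1/t$ of $(z,\xi_z)$ in the $K$-coordinate and in the coordinates from $-R$ to $R$. Since $t$ and $R$ can be arbitrarily large, every orbit is dense.

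Finally, each neighborhood of a point $z\in F$ contains $B_t$ for some even $t$ and for some odd $t$. The last assertion follows by compactness.
\end{proof}

\subsection{Proof of Theorem B(2)}
Fix $m\in E$. Since $\mu_K(F)>1/2$, the set of $z$ with
$$z+a_i(m)\alpha\in F\qquad\text{and}\qquad z+a_j(m)\alpha\in F$$
has positive measure. For such $z$ put $x'=(z,\xi_z)$. By Lemma \ref{model}, there are points $y_1',\dots,y_d'$, with $y_s'$ proximal to $T^{a_s(m)}x'$, such that $y_j'$ has $\xi(0)=-1$ and, if $i\ge1$, $y_i'$ has $\xi(0)=1$.

We claim that $(y_1',\dots,y_d')\notin L_{x'}$. If $i=0$, then $z\in F$, and \eqref{avoid} gives $\gamma(z+a_j(n)\alpha)=0$ for all $n$. If $i\ge1$, then \eqref{avoid} shows that no $n$ satisfies both $\gamma(z+a_i(n)\alpha)>0$ and $\gamma(z+a_j(n)\alpha)<0$. In either case the claim follows.

By Theorem \ref{weiss}, $\mathbf Y$ has a strictly ergodic model $(X,\mu,T)$ with a continuous factor map $\theta:X\to X'$. Let $\theta x=x'$ with $x'$ as above, and let $l\in\N$. Apply Lemma \ref{link}(1) to the set
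$$\{(\theta v,\pi_lv):v\in X\}\subset X'\times X_l.$$
It yields points $y_s\in X$ with $\theta y_s=y_s'$ and $\pi_ly_s=\pi_l(T^{a_s(m)}x)$. By the claim, $(y_1,\dots,y_d)\notin L_x$, so $x\notin\Omega_l$. Such points $x$ form a set of positive measure. Since $\Omega_l$ is invariant, $\mu(\Omega_l)=0$. \qed

\subsection{Proof of Corollary \ref{cor}}
We use the notation of the proof of Lemma \ref{smooth}.

(1) If $q$ is linear, then $\delta_p=0$ for all large $p$. So, under the stated condition, all pair operators are smoothing for every ergodic measure. Theorem \ref{main} and the ergodic decomposition give $\mu(\Omega_k)=1$ for all invariant measures.

Conversely, let $f_j-f_i=cq+O(1)$ with $\deg q\ge2$. Let $\mathbf Y$ be the ergodic rotation whose eigenvalue group is $\exp(2\pi\sqrt{-1}\,\Q/c)$. Then $J_p=\Z_p$ for all $p$. By the Frobenius density theorem, $q'$ has a root modulo $p$ for a set of primes of positive density. For such $p$, the $p$ residues modulo $p^2$ above a root have the same image under $q$, so $\delta_p\ge(p-1)/p^2$. Thus $\sum_p\delta_p=\infty$ and $D_{ij}$ is null. Now apply Theorem B(2).

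(2) Here $c$ is rational, so $J_p$ is trivial for all but finitely many $p$. Hence $\sum_p\delta_p<\infty$, and Theorem \ref{main} applies with $r=1$. \qed

\section{Applications}

\subsection{The regionally proximal relation along polynomials}
Lemma \ref{gain} also shows that a system whose continuous functions are approximated by dual functions is a pro-nilsystem. This gives Theorem C.

\begin{proof}[Proof of Theorem C]
Fix an ergodic measure $\mu$, use Ces\`aro averages, and put $p_0=0$. Let $Z=Z_1$ if the $p_i$ are linearly independent, and $Z=Z_{k+1}$ otherwise. We first recall a standard fact (compare \cite[Section 3.2]{Ko}). For real bounded $g_0,\dots,g_d$,
\begin{equation}\label{weight}
\Av_n\Big|\int\prod_{j=0}^dT^{p_j(n)}g_j\,d\mu\Big|^2=0\quad\text{if }\E(g_i|Z)=0\text{ for some }i\ge1.
\end{equation}
The left side is the average \eqref{lambda} for the functions $g_j\otimes g_j$ and the measure $\mu\times\mu$. If $\E(g_i|Z_{k+1})=0$, then the recursive formula for the Host--Kra seminorms \cite{HK} shows that $g_i\otimes g_i$ is orthogonal to $Z_k$ on almost every ergodic component of $\mu\times\mu$. If $\E(g_i|Z_1)=0$, then $g_i\otimes g_i$ has continuous spectral measure. It is therefore orthogonal to the rational Kronecker factor, which is characteristic for independent polynomials \cite{FK}. This proves \eqref{weight}.

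For $w:\N\to[0,1]$ consider the weighted dual function
$$\D^w(g_1,\dots,g_d)=\Av_nw(n)\prod_{j=1}^dT^{p_j(n)}g_j.$$
Here the limit is weak and is taken along a subsequence for which it exists for all bounded $g_j$. By \eqref{weight}, $\D^w$ takes values in $L^\infty(Z)$. It corresponds to an invariant measure on $X^{d+1}$ and satisfies \eqref{tele} with $i=0$. Define $\C_t$ using the present $Z$. The proof of Lemma \ref{gain} shows that $\D^w$ maps $\C_{t+1}^d$ into $\C_t$. By Lemma \ref{smooth}(1), $\C_r=L^\infty(Z)$ for some $r$.

Let $g:X\to[0,1]$ be continuous and let $\ep>0$. Since $\RP_C^{[d]}=\Delta$, compactness gives $\delta>0$ such that, for all $n$, $x$ and $y$,
$$\max_i\rho(T^{p_i(n)}x,T^{p_i(n)}y)<\delta\quad\Longrightarrow\quad|g(x)-g(y)|<\ep.$$
Take a continuous partition of unity $(\chi_l)$ whose supports have diameter less than $\delta$. For each $n$, the functions $\prod_iT^{p_i(n)}\chi_{l_i}$, indexed by $\mathbf l=(l_1,\dots,l_d)$, form a partition of unity. The oscillation of $g$ on the support of each is at most $\ep$. So there are $w_{\mathbf l}(n)\in[0,1]$ with
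$$\Big\|g-\sum_{\mathbf l}w_{\mathbf l}(n)\prod_iT^{p_i(n)}\chi_{l_i}\Big\|_\infty\le\ep.$$
Averaging in $n$, we see that every continuous function is an $L^\infty$ limit of linear combinations of weighted dual functions of continuous functions.

It follows that $C(X)\subset L^\infty(Z)=\C_r$, and that $C(X)\subset\C_{t+1}$ implies $C(X)\subset\C_t$. Hence $C(X)\subset\C_0=C(Z)$. Both measures have full support, so this is an equivariant isometric embedding of unital algebras. Thus $X$ is a topological factor of $Z$, and the theorem follows.
\end{proof}

\subsection{Questions}
We have shown that the step $k$ in Theorem A is no larger than the step needed for the ergodic averages, but we have not determined its least value. Can one take $k=\max(d-1,1)$ for every admissible family of $d$ Hardy field functions? The linear polynomials $n,2n,\dots,dn$ show that no smaller bound in terms of $d$ is possible.

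Theorem \ref{main} applies to arbitrary sequences satisfying (H1)--(H3). In the residual statement, can (H3) be weakened to compactness of the pair operators on $L^2(\mu)$?

\end{document}
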